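\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand\la{\lambda}
\newcommand\s{\sigma}
\newcommand\ve{\varepsilon}
\newcommand\Bk{\mathbf k}
\newcommand\Ql{\bar{\mathbf Q}_l}
\newcommand\SA{\mathscr A}
\newcommand\SE{\mathscr E}
\newcommand\SG{\mathscr G}
\newcommand\SH{\mathscr H}
\newcommand\SL{\mathscr L}
\newcommand\SN{\mathscr N}
\newcommand\SO{\mathscr O}
\newcommand\ScS{\mathscr S}
\newcommand\wt{\widetilde}
\newcommand\ol{\overline}
\newcommand\iv{^{-1}}
\newcommand\sa{^{\iota\theta}}
\newcommand\uni{_{\mathrm{uni}}}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rad}{rad}
\newcommand\para[1]{\par\medskip\textbf{#1}\ }
\newcommand\fact[2]{\par\medskip\noindent(#1)\ #2\par\medskip}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
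\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[Generalized Springer correspondence]{A short proof of the generalized
Springer correspondence for the symmetric space $GL_N/O_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=SO_N$ act on the unipotent self-adjoint matrices over an algebraically
closed field of characteristic $\ne2$. Shoji and Yang showed that the
equivariant simple local systems on the orbits fall into series, each labelled
by the irreducible representations of a symmetric group, and they computed the
labelling. We give a short proof of both results. It compares an upper bound
for the top cohomology of a variety of isotropic flags with a lower bound
supplied by the Springer correspondence for the general linear group.
\end{abstract}

\maketitle

\section*{Introduction}

Lusztig's generalized Springer correspondence [L2] arranges the equivariant
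simple local systems on the unipotent classes of a reductive group into series.
A series is attached to a cuspidal local system on a Levi subgroup. Its members
are labelled by the irreducible representations of a relative Weyl group, and
they arise by restricting the simple summands of an induced perverse sheaf to
the unipotent variety.

Shoji and Yang [SY] proved a theorem of this kind for $G=GL_N$ and $H=SO_N$,
with $H$ acting on the variety $G\sa\uni$ of unipotent self-adjoint matrices.
Let $\SN_G$ be the set of $H$-orbits in $G\sa\uni$ equipped with an equivariant
simple local system, and $\ScS_G$ the set of cuspidal data. They showed that
restriction of perverse sheaves gives a bijection
\begin{equation*}\tag{*}
 \coprod_{\xi\in\ScS_G}S_{a(\xi)}^{\wedge}\simeq\SN_G ,
\end{equation*}
where $S_a^\wedge$ is the set of irreducible representations $\rho_\mu$ of the
symmetric group. They also determined (*). Cuspidal data and elements of $\SN_G$
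are both described by signed partitions, and the representation $\rho_\mu$ in
the series $(\nu,\s)$ goes to $(\nu+2\mu,\s)$. Their proof follows [L2] and
[LS]. It bounds the dimension of a Steinberg variety, obtains (*) from a study
of sheaves on the variety of semisimple orbits, proves a restriction theorem,
and finally computes (*) by induction on $N$. We know of no other proof.

In this paper (*) and the formula for it are obtained together, without these
four steps. Let $K=\bigoplus\rho_\mu\otimes K_\mu$ be the induced perverse sheaf
of the series $(\nu,\s)$. For unipotent $u$, let $b_\mu(u)$ be the dimension of
the stalk of $K_\mu$ at $u$ in degree $-a-\dim Hu$. We cut the fibre over $u$
into pieces according to Jordan types, and let the sign changes of the Jordan
blocks act on their cohomology. This shows that
$\sum_\mu(\dim\rho_\mu)b_\mu(u)$ vanishes unless $u$ has a type $\nu+2\kappa$,
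and that it is then at most $\dim\rho_\kappa$, the number of standard tableaux
of shape $\kappa$. On the other hand, the Springer correspondence for $GL_a$
gives $b_\kappa(u)\ge1$. These two inequalities determine every $b_\mu(u)$, and
hence the restriction of every $K_\mu$. The resulting Theorem 6.2 contains
Theorems 5.2, 8.21 and 9.9 of [SY]. Besides general properties of perverse
sheaves, we assume only the classical results on $GL_a$ stated in Theorem 1.5.

Several ingredients are not new, and are reproved here for completeness. The
definitions and the combinatorics are those of [SY]. The classification of
orbits is known from [Se], [CVX1] and [SY, \S7]. Lemma 3.2 is essentially
[SY, 8.3--8.7], the partition of a flag variety by Jordan types goes back to
Spaltenstein [Sp], and Lemma 5.2 is a standard argument from [L2]. Induction
through a maximal parabolic subgroup appears in [CVX2, \S3] and in
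[SY, \S\S9--10]. In [SY, \S10] it is studied as an application of the main
theorem. What we add is Proposition 3.5, the compatibility of this induction
with the action of $S_a$, and the observation that together they prove the
theorem.

There are related results for Lie algebras. Over $\mathbf C$, Chen, Vilonen and
Xue [CVX2] described the set of Fourier transforms of the sheaves attached to
$\SN_G$, by nearby cycles and a counting argument; see [VX] for other symmetric
pairs. Lusztig and Yun [LY] and Liu [Li] treat cyclically graded Lie algebras
using spiral induction. None of these results is used below.

\bigskip\noindent{\bf Contents}

\medskip\noindent
Introduction\\
1. Preliminaries on symmetric spaces\\
2. Unipotent orbits\\
3. Varieties of isotropic flags\\
4. Cuspidal local systems\\
5. Admissible complexes\\
6. Generalized Springer correspondence\\
Appendix

\section{Preliminaries on symmetric spaces}

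\para{1.1.}
Throughout, $\Bk$ is algebraically closed of characteristic $\ne2$, and $V$ is a
$\Bk$-vector space of dimension $N$ with a non-degenerate symmetric bilinear
form $\langle\ ,\ \rangle$. Write $x^*$ for the adjoint of $x$, and put
$G=GL(V)$, $\theta(g)=(g^*)\iv$. Then $G^\theta=O(V)$. The group $H=SO(V)$ acts
by conjugation on $G\sa=\{x\in G\mid x^*=x\}$ and on its unipotent locus
$G\sa\uni$. If a self-adjoint $x$ preserves an isotropic subspace $E$, we write
$x_E$ for the self-adjoint operator induced on $E^\perp/E$.

We use $\Ql$-sheaves and derived direct images, and omit Tate twists. Partitions
are extended by zeros. For a partition $\la$, put
$r_m=\sharp\{i\mid\la_i\ge m\}$ and
\[
 n(\la)=\sum_i(i-1)\la_i=\sum_{m\ge1}\binom{r_m}{2}.
\]
We call $\la$ even if all $\la_i$ are even. The irreducible representation of
$S_a$ indexed by $\mu$ is $\rho_\mu$, with $\rho_{(a)}$ trivial. Its dimension
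is the number of standard tableaux of shape $\mu$.

\para{1.2.}
A $\theta$-stable parabolic subgroup $P$ of $G$ is the stabilizer of an
isotropic flag $0=E_0\subsetneq\dots\subsetneq E_h=E$ together with the spaces
$E_i^\perp$. Put
\[
 n_i=\dim E_i/E_{i-1},\quad a=\dim E,\quad V_0=E^\perp/E,\quad N_0=N-2a,
\]
and $G_0=GL(V_0)$, $H_0=SO(V_0)$. Let $U_P$ be the unipotent radical of $P$ and
$L$ a $\theta$-stable Levi subgroup, which is unique up to conjugation by
$U_P^\theta$. Put $P_H=P\cap H$ and $L_H=L\cap H$. Then
\[
 L_H=\prod_iGL_{n_i}\times H_0,\qquad L\sa=\prod_iGL_{n_i}\times G_0\sa .
\]
The projection $\eta_P:P\sa\to L\sa$ records the operators induced on the
$E_i/E_{i-1}$ and on $V_0$. It is the restriction of a surjective linear map,
and its fibres are translates of the self-adjoint part of
$\operatorname{Lie}U_P$. Take a basis adapted to the flag in which the form is
antidiagonal. Then $*$ is the reflection in the antidiagonal, and
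$\operatorname{Lie}U_P$ has $a$ antidiagonal entries. So the fibres have
dimension $\dim U_P^\theta+a$.

\para{1.3.}
For a locally closed $L_H$-stable subset $C\subset L\sa$, put
\[
 \wt X_P(C)=H\times^{P_H}\eta_P\iv(C).
\]
We regard its points as pairs $(x,E_\bullet)$, with $E_\bullet$ an $x$-stable
flag, and put $\pi_P(x,E_\bullet)=x$. The map $\pi_P$ is proper when $C$ is
closed. If $C$ is smooth, or irreducible, then so is $\wt X_P(C)$. By 1.2,
\begin{equation*}\tag{1.3.1}
 \dim\wt X_P(C)=\dim C+\dim H-\dim L_H+a .
\end{equation*}

An $L_H$-equivariant local system $\SE$ on $C$, pulled back to
$H\times\eta_P\iv(C)$, descends to a local system $\wt\SE$ on $\wt X_P(C)$. In
the same way, after a fixed shift, an equivariant perverse sheaf $A$ on $L\sa$
gives a perverse sheaf $\wt A$ on $\wt X_P(L\sa)$. If $A$ is the intersection
complex of $\SE$, then $\wt A$ is that of $\wt\SE$. We put
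$\ind_PA=(\pi_P)_*\wt A$. This functor commutes with Verdier duality.

\para{1.4.}
We recall two general facts. The first is the characterization of the
intersection complex [BBD, 2.1.9], and the second follows from Poincar\'e
duality.

\fact{1.4.1}{Let $B$ be a self-dual complex on an irreducible variety $X$, equal
to $\SL[\dim X]$ on a smooth dense open set $Y$, with $\SL$ a local system.
Suppose that $\{x\notin Y\mid\SH^i_xB\ne0\}$ is empty or of dimension $<-i$ for
every $i$. Then $B\simeq\IC(X,\SL)[\dim X]$.}

\fact{1.4.2}{Let $\SL$ be a local system of rank one on a variety $F$ of
dimension $\le d$. Then $H_c^{2d}(F,\SL)$ is the direct sum of the same groups
for the pieces of any finite locally closed partition of $F$. If $F$ is smooth
and connected of dimension $d$, the group vanishes unless $\SL$ is constant. In
the latter case it is canonically isomorphic to each stalk of $\SL$.}

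Let $q:\wt{GL}_a\to GL_a$ be the projection from the variety of pairs consisting
of $g\in GL_a$ and a $g$-stable complete flag. Over the regular semisimple set,
$q$ is the $S_a$-covering obtained by ordering the eigenvalues. Let $C_\mu$ be
the unipotent class of Jordan type $\mu$.

\begin{stmt}{Theorem 1.5 ([Sp], [L1], [BM])}
\begin{enumerate}
\item For $v\in C_\mu$, the centralizer of $v$ is connected of dimension
$a+2n(\mu)$, and $\dim q\iv(v)=n(\mu)$.
\item The complex $\SG=q_*\Ql[a^2]$ is the intermediate extension of its
restriction to the regular semisimple set. Write
$\SG=\bigoplus_\mu\rho_\mu\otimes\SG_\mu$ for the resulting action of $S_a$. Then
$\SG_\mu[-a]$ restricts to $\IC(\ol C_\mu,\Ql)[\dim C_\mu]$ on the unipotent
variety.
\end{enumerate}
\end{stmt}

\section{Unipotent orbits}

\para{2.1.}
Let $y$ be a nilpotent self-adjoint operator on $V$. A \emph{block} is a
non-degenerate $y$-stable subspace on which $y$ has a single Jordan block. We
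shall use the following remark.

\fact{2.1.1}{Let $w_1,\dots,w_c\in\Ker y^m$, and suppose that the matrix
$(\langle w_i,y^{m-1}w_j\rangle)$ is invertible. Then the $y^kw_i$, $0\le k<m$,
form a basis of a non-degenerate $y$-stable subspace, whose orthogonal
complement is also $y$-stable.}

\noindent
Indeed, their Gram matrix is block anti-triangular with invertible antidiagonal
blocks.

\begin{stmt}{Lemma 2.2}
Let $y$ have Jordan type $\la$, and let $Z$ be its centralizer in $O(V)$.
\begin{enumerate}
\item $V$ is an orthogonal sum of blocks $V_i$ with $\dim V_i=\la_i$, and any two
such decompositions are conjugate under $Z$. For each partition of $N$, the
operators $y$ of that type form one $O(V)$-orbit.
\item $\dim Z=n(\la)$.
\item Let $\ve_i\in Z$ be $-1$ on $V_i$ and $1$ on the other blocks. Then $Z/Z^0$
is an elementary abelian $2$-group with a basis indexed by the distinct non-zero
parts of $\la$. The basis element indexed by $\la_i$ is the class of $\ve_i$.
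\end{enumerate}
\end{stmt}

\begin{proof}
For $m=\la_1$, the symmetric form $\langle w,y^{m-1}w'\rangle$ is non-zero, so it
has a non-isotropic vector. By (2.1.1) this vector generates a block, and we
continue in the orthogonal complement. A block of size $m$ is $\Bk[t]/(t^m)$ with
a form $\phi(fg)$, where $\phi$ is any linear function with
$\phi(t^{m-1})\ne0$. Two such $\phi$ differ by multiplication by a unit, and
every unit is a square. So there is exactly one block of each size up to
isomorphism, which gives (i).

The commutant of $y$ is $R=\bigoplus_{i,j}\Hom_y(V_i,V_j)$. The involution $*$
exchanges the summands $(i,j)$ and $(j,i)$, and is trivial on the summands
$(i,i)$. Hence the skew-adjoint part of $R$ has dimension
$\sum_{i<j}\la_j=n(\la)$. The Cayley transform $g\mapsto(1-g)(1+g)\iv$ identifies
a neighbourhood of $1$ in $Z$ with an open subset of this space. This gives
(ii).

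If the part $m$ occurs $c_m$ times, the sum of the blocks of size $m$ is the
tensor product of one block with the standard quadratic space $\Bk^{c_m}$. Thus
$R=\prod_m\operatorname{Mat}_{c_m}(\Bk)\oplus\rad R$, with $*$ acting on the first
summand by transposition. It follows that $Z=\prod_mO_{c_m}\ltimes Z_1$, where
$Z_1=Z\cap(1+\rad R)$. By the Cayley transform $Z_1$ is an affine space. Since
$\ve_i$ is a reflection in $O_{c_m}$ for $m=\la_i$, we obtain (iii).
\end{proof}

\para{2.3.}
For $x\in G\sa$, let $Z(x)$ be its centralizer in $O(V)$, and put
$z(x)=\dim Z(x)$. The generalized eigenspaces of $x$ are mutually orthogonal, and
Lemma 2.2 applies to $x-c$ on the one with eigenvalue $c$. The \emph{type} of $x$
is the family $(\la^c)_{c}$ of the resulting Jordan types. We see that
$z(x)=\sum_cn(\la^c)$, and that only finitely many $H$-orbits have a given
characteristic polynomial.

For unipotent $u$ of type $\la$, blocks are always those of $y=u-1$. We have
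$\det\ve_i=(-1)^{\la_i}$. So the $O(V)$-orbit of $u$ is one $H$-orbit if $\la$ is
not even. If $\la$ is even and $N>0$, then $Z(u)\subset H$ and there are two
$H$-orbits. To distinguish them, call the two families of maximal isotropic
subspaces of $V$ the families $+$ and $-$. The \emph{label} of $u$ is the family
of
\[
 \Lambda(u)=\bigoplus_iy^{\la_i/2}V_i .
\]
It does not depend on the decomposition, by Lemma 2.2 (i). More generally, let
$E$ be a $u$-stable isotropic subspace with $u_E$ of even, possibly empty, type.
The label of $(u,E)$ is the family of the inverse image of $\Lambda(u_E)$ in
$E^\perp$.

\para{2.4.}
Let $u=1+y$ have type $\la$, and fix its blocks $V_i$. For a partition $\la'$ with
all $\la_i-\la'_i$ even and non-negative, put
\[
 E(\la')=\bigoplus_iy^{(\la_i+\la'_i)/2}V_i .
\]
The orthogonal of $y^kV_i$ in $V_i$ is $y^{\la_i-k}V_i$. This gives the following.

\fact{2.4.1}{The subspace $E=E(\la')$ is isotropic, and stable under $u$ and all
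$\ve_i$. The Jordan blocks of $u|_E$ have sizes $(\la_i-\la_i')/2$. The $V_i$
induce a decomposition of $E^\perp/E$ into blocks of sizes $\la'_i$, and $\ve_i$
induces the sign change of the $i$-th block. If $\la'$ is even, then $(u,E)$ has
the same label as $u$.}

\para{2.5.}
A \emph{signed partition} $(\la,\tau)$ is a partition $\la$ with a sequence of
signs $\tau_i=\pm1$, equal to $1$ for large $i$, such that $\la_i=\la_{i+1}$
implies $\tau_i=\tau_{i+1}$. By Lemma 2.2 (iii), for $u$ of type $\la$ the rule
$\tau(\ve_i)=\tau_i$ identifies these sequences with the characters of
$Z(u)/Z(u)^0$. Let $\SE_\tau$ be the corresponding equivariant local system. It is
self-dual of rank one.

Two characters agree on $A_H(u)=Z_H(u)/Z^0_H(u)$ exactly when they are equal or
differ by $\det=((-1)^{\la_i})_i$. Let $\Psi_N$ be the set of signed partitions of
$N$, normalized by $\tau_i=1$ at the first odd part if $\la$ is not even, and
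furnished with a label $\pm$ if $\la$ is even. For $N>0$ we thus have
$\SN_G\simeq\Psi_N$, while $\Psi_0$ has two elements.

We call $(\nu,\s)$ \emph{reduced} if, for all $i$, we have $\nu_i-\nu_{i+1}\le2$,
with $\s_i\ne\s_{i+1}$ in case of equality. Multiplying $\s$ by $\det$ does not
affect this condition.

\begin{stmt}{Lemma 2.6}
\begin{enumerate}
\item Let $(\nu,\s)$ be reduced, and let $\la$ be a partition with
$\la_i\equiv\nu_i\pmod 2$ for all $i$. Then $(\la,\s)$ is a signed partition if
and only if $\la=\nu+2\mu$ for a partition $\mu$.
\item Each signed partition has a unique expression $(\nu+2\mu,\s)$ with $(\nu,\s)$
reduced and $\mu$ a partition.
\end{enumerate}
\end{stmt}

\begin{proof}
Fix $\s$ and the parities of the parts. Put $g_i=1$ if the $i$-th and $(i+1)$-th
parities differ. If they agree, put $g_i=0$ when $\s_i=\s_{i+1}$, and $g_i=2$
otherwise. For $\la$ with these parities, $(\la,\s)$ is a signed partition exactly
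when $\la_i-\la_{i+1}\in g_i+2\mathbf Z_{\ge0}$ for all $i$. It is reduced exactly
when $\la_i-\la_{i+1}=g_i$ for all $i$. Both assertions follow, with
$\nu_i=\sum_{j\ge i}g_j$.
\end{proof}

\section{Varieties of isotropic flags}

\para{3.1.}
Let $y$ be nilpotent and self-adjoint of type $\la$. The space
$W_m=\Ker y\cap\Img y^{m-1}$ has dimension $r_m$, and it carries the symmetric
form
\[
 \beta_m(y^{m-1}w,\,y^{m-1}w')=\langle w,y^{m-1}w'\rangle .
\]
A decomposition into blocks shows that the radical of $\beta_m$ is $W_{m+1}$.

\begin{stmt}{Lemma 3.2}
Let $F$ be the variety of isotropic lines $\ell\subset\Ker y$ such that $y_\ell$
has a given type $\la'$. If $F$ is non-empty, then $2\dim F\le n(\la)-n(\la')$. In
case of equality, $\la'$ is obtained from $\la$ by subtracting $2$ from one entry
$\la_j=m$, without reordering, and $F$ is the complement of the quadric of
$\beta_m$ in $\mathbf P(W_m)$.
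\end{stmt}

\begin{proof}
Write $\ell=\Bk v$ with $v=y^{m-1}w\in W_m\setminus W_{m+1}$.

Suppose first that $\beta_m(v,v)\ne0$. By (2.1.1), $w$ generates a block of size
$m$. The line $\ell$ is isotropic exactly when $m\ge2$, and passing to
$\ell^\perp/\ell$ replaces this block by one of size $m-2$. Thus $r_m$ and
$r_{m-1}$ both drop by one, and
\[
 n(\la)-n(\la')=(r_m-1)+(r_{m-1}-1)\ge2(r_m-1).
\]
These lines form the complement of the quadric in $\mathbf P(W_m)$, of dimension
$r_m-1$. Equality means that $r_{m-1}=r_m$. Then $\la$ has no part $m-1$, and we
may take $j=r_m$.

Suppose next that $\beta_m(v,v)=0$. Choose $v'=y^{m-1}w'\in W_m$ with
$\beta_m(v,v')=1$. By (2.1.1), $w$ and $w'$ generate an orthogonal summand $V'$ of
type $(m,m)$. We have $\ell^\perp\cap V'=\Bk w+yV'$, which $y^{m-1}$ maps into
$\ell$. So $(\ell^\perp\cap V')/\ell$ is killed by $y^{m-1}$. It has dimension
$2m-2$ and at most two Jordan blocks, hence type $(m-1,m-1)$. Thus $r_m$ drops by
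two, and $n(\la)-n(\la')=2r_m-3$. These lines lie on a quadric of dimension
$r_m-2$, so the inequality is strict.

Finally, $\la'$ determines both $m$ and the case that occurs.
\end{proof}

\para{3.3.}
For $x\in G\sa$, consider the $x$-stable isotropic flags
$E_1\subset\dots\subset E_a=E$ with $\dim E_k=k$. They form finitely many locally
closed pieces $F_T(x)$, according to the sequence $T$ of the types of
$x,x_{E_1},\dots,x_{E_a}$. Each line $E_k/E_{k-1}$ lies in one eigenspace of
$x_{E_{k-1}}$, and changes the type at that eigenvalue only. Applying Lemma 3.2 at
each step, we get
\begin{equation*}\tag{3.3.1}
 2\dim F_T(x)\le z(x)-z(x_E).
\end{equation*}

\para{3.4.}
Let $u$ be unipotent of type $\la$, and $(\nu,\s)$ a signed partition of $N-2a$.
Let $F(u,\nu)$ be the variety of the above flags for which $u_E$ has type $\nu$.
By (3.3.1), its dimension is at most $d=(n(\la)-n(\nu))/2$.

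Fix a unipotent self-adjoint $v_0$ of type $\nu$. The isometries carrying $u_E$ to
$v_0$ form a principal $Z(v_0)$-bundle over $F(u,\nu)$. The character $\s$
therefore defines a $Z(u)$-equivariant local system $\wt\SE_\s$ of rank one. If
$\nu$ is even, the label of $(u,E)$ is locally constant on $F(u,\nu)$, because the
inverse image of $\Lambda(v_0)$ varies algebraically on this bundle.

A \emph{$\s$-path} from $\la$ to $\nu$ is a sequence
$\la=\la^0,\la^1,\dots,\la^a=\nu$, in which each step subtracts $2$ from one
entry and each $(\la^k,\s)$ is a signed partition.

\begin{stmt}{Proposition 3.5}
The dimension of $H_c^{2d}(F(u,\nu),\wt\SE_\s)$ is at most the number of
$\s$-paths from $\la$ to $\nu$. If this space is non-zero, then $Z(u)$ acts on it
by the character $\s$. If $\nu$ is even, only flags with the same label as $u$
contribute to it.
\end{stmt}

\begin{proof}
By (1.4.2), it suffices to consider one piece $F_T=F_T(u)$, with
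$T=(\la^0,\dots,\la^a)$ and $H_c^{2d}(F_T,\wt\SE_\s)\ne0$. Then $\dim F_T=d$, so
equality holds in Lemma 3.2 at each step. Hence each step subtracts $2$ from one
entry, and $F_T$ is a tower of open subsets of projective bundles. In particular
$F_T$ is smooth and connected. By (1.4.2), $\wt\SE_\s$ is constant on $F_T$, and
$H_c^{2d}(F_T,\wt\SE_\s)$ is one-dimensional and identified with each stalk.

Choose blocks for $u$, and put $E_k=E(\la^k)$. By (2.4.1) this flag lies in $F_T$.
If $\nu$ is even, it has the label of $u$, and hence so do all flags in $F_T$. It is
fixed by $\ve_i$, which acts on the stalk there by $\s_i$. Therefore $Z(u)$ acts on
$H_c^{2d}(F_T,\wt\SE_\s)$ by a character with values $\s_i$ on the $\ve_i$. By
Lemma 2.2 (iii), $(\la,\s)$ must be a signed partition.

The flags in $F_T$ which begin with $E_1,\dots,E_k$ form the variety
$F_{(\la^k,\dots,\la^a)}(u_{E_k})$, and $\wt\SE_\s$ is constant on it too. So the
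same argument shows that $(\la^k,\s)$ is a signed partition for every $k$. Thus $T$
is a $\s$-path.
\end{proof}

\section{Cuspidal local systems}

\para{4.1.}
Let $P$ be as in 1.2. Let $v=(v_1,\dots,v_h,v_0)\in L\sa$ be unipotent, with
components of types $\mu^1,\dots,\mu^h,\nu$, and let $C$ be its $L_H$-orbit. If
$\nu$ is even, the label of $C$ is that of $(u,E)$ for $u\in\eta_P\iv(v)$.

\fact{4.1.1}{$\wt X_P(C)$ consists of the pairs $(u,E_\bullet)$, with $E_\bullet$
a $u$-stable isotropic flag, such that $u$ is unipotent of type $\mu^i$ on
$E_i/E_{i-1}$ and of type $\nu$ on $E^\perp/E$, and such that $(u,E)$ has the label
of $C$ when $\nu$ is even.}

\noindent
Indeed, by Witt's theorem and Lemma 2.2, some $g\in O(V)$ moves such a pair to one
lying over $v$ with the flag of $P$. If $\nu$ is not even, $Z(v_0)$ contains an
element of determinant $-1$, so we can take $g\in H$. If $\nu$ is even, $g\in H$
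precisely when the labels agree.

Suppose that all $n_i=1$. There is one $H$-class of such $P$ for each $N_0>0$, and
there are two for $N_0=0$, distinguished by the label. Hence the $H$-classes of
triples $(L\subset P,C,\SE)$, with $\SE$ an equivariant simple local system on $C$,
are parametrized by $\Psi_{N_0}$.

\para{4.2.}
For $P$ and $v$ as in 4.1 and $u\in G\sa\uni$ of type $\la$, put
\begin{align*}
 Y_{u,v}&=\{g\in H\mid g\iv ug\in\eta_P\iv(v)\}/Z^0_{L_H}(v)U_P^\theta,\\
 s&=(\dim Z_H(u)-\dim Z_{L_H}(v)+a)/2=d-\textstyle\sum_in(\mu^i),
\end{align*}
where $d=(n(\la)-n(\nu))/2$. The group $A_H(u)$ permutes the set $I_{u,v}$ of
irreducible components of $Y_{u,v}$ of dimension $s$.

\para{Definition 4.3 ([SY, 2.4, 2.6]).}
The element of $\SN_G$ given by a character of $A_H(u)$ is \emph{cuspidal} if this
character occurs in the permutation representation $\Ql[I_{u,v}]$ for no $P\ne G$
and no $v$. Cuspidal pairs for $L$ are defined in the same way, the term $a$ in $s$
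being then the dimension of the isotropic subspace chosen in $V_0$. The set
$\ScS_G$ consists of the $H$-classes of triples $(L\subset P,C,\SE)$ with $(C,\SE)$
cuspidal for $L$.

\medskip
The variety $Y_{u,v}$ is a Galois covering of $F_{u,C}=\wt X_P(C)\cap\pi_P\iv(u)$,
with group $A_{L_H}(v)=A_{H_0}(v_0)$. If all $n_i=1$, then $s=d$, and $F_{u,C}$ is
open and closed in $F(u,\nu)$ by (4.1.1). In that case $\dim Y_{u,v}\le d$, and
\begin{equation*}\tag{4.3.1}
 \Ql[I_{u,v}]=H_c^{2d}(Y_{u,v},\Ql)=\bigoplus_\s H_c^{2d}(F_{u,C},\wt\SE_\s),
\end{equation*}
where $\s$ runs over the characters of $A_{H_0}(v_0)$.

\begin{stmt}{Lemma 4.4}
Let $P'\subset P$ be obtained by refining $E_\bullet$ to a complete flag in $E$, and
put $v'=(1,\dots,1,v_0)$. Every character occurring in $\Ql[I_{u,v}]$ occurs in
$\Ql[I_{u,v'}]$.
\end{stmt}

\begin{proof}
Let $Y'\subset Y_{u,v'}$ be the locally closed subset where $u$ has type $\mu^i$ on
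$E_i/E_{i-1}$ for each $i$. The coverings $Y_{u,v}$ and $Y_{u,v'}$ are both defined
by $u_E$ alone. So forgetting the refinement gives a $Z_H(u)$-equivariant
surjection $Y'\to Y_{u,v}$. Its fibres are products of the Springer fibres of the
$v_i$, and have dimension $d-s$ by Theorem 1.5 (i). Since $\dim Y_{u,v'}\le d$, we
get $\dim Y_{u,v}\le s$. The set of $d$-dimensional components of $Y'$ therefore
maps equivariantly onto $I_{u,v}$. By taking closures, it also embeds in
$I_{u,v'}$.
\end{proof}

\begin{stmt}{Proposition 4.5}
\begin{enumerate}
\item A pair in $\SN_G$ with reduced signed partition is cuspidal.
\item A pair for $L$ is cuspidal if and only if all $n_i=1$ and its component on
$G_0\sa$ is cuspidal.
\end{enumerate}
\end{stmt}

\begin{proof}
(i) Suppose that $(\la,\tau)$ is reduced but not cuspidal. By Lemma 4.4 and
(4.3.1), $\tau$ occurs in some $H_c^{2d}(F(u,\nu),\wt\SE_\s)$ with $a>0$. By
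Proposition 3.5, there is a $\s$-path from $\la$ to $\nu$, and $\s$ equals $\tau$ or
$\tau\cdot\det$. So $(\la,\s)$ is reduced. But $(\nu,\s)$ is a smaller signed
partition with the same parities, contrary to Lemma 2.6 (i).

(ii) If $n_i>1$, use the parabolic subgroup of $L$ defined by a Borel subgroup of
$GL_{n_i}$, and the element obtained from $v$ by replacing $v_i$ with $1$. The
variety of 4.2 is then $q\iv(v_i)\times A_{H_0}(v_0)$, and $s=n(\mu^i)$ is its
dimension. So every character occurs. If all $n_i=1$, the varieties and the numbers
$s$ for $L$ are the same as those for $G_0$.
\end{proof}

\section{Admissible complexes}

\para{5.1.}
Fix a triple as in 4.1 with all $n_i=1$, and let $(\nu,\s)\in\Psi_{N_0}$ be its
parameter, including the label if $\nu$ is even. Write $\SO_0\subset G_0\sa$ for its
orbit, and put $A_0=\IC(\ol\SO_0,\SE_\s)[\dim\SO_0]$. As in [SY, \S3], put
\[
 \Sigma=(\Bk^*)^a\times\SO_0\subset L\sa,\quad
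 \wt X=\wt X_P(\ol\Sigma),\quad \wt X_0=\wt X_P(\Sigma),\quad X=\pi_P(\wt X).
\]
Let $\pi:\wt X\to X$ and $f:\wt X_0\to X$ be the restrictions of $\pi_P$. Let
$\ol\SE_1$ be the local system on $\wt X_0$ obtained from $\Ql\boxtimes\SE_\s$. We
study the self-dual complex
\[
 K=\ind_P(\Ql[a]\boxtimes A_0)=\pi_*\IC(\wt X,\ol\SE_1)[\dim\wt X].
\]
By (1.3.1), $\dim\wt X=\dim H-n(\nu)+a$.

\begin{stmt}{Lemma 5.2}
For $x\in X$, we have $\SH^i_xK=0$ if $i>-a-\dim Hx$. The natural map
\[
 H_c^{z(x)-n(\nu)}(f\iv(x),\ol\SE_1)\longrightarrow\SH_x^{-a-\dim Hx}K
\]
is surjective.
\end{stmt}

\begin{proof}
An orbit $\SO'\subset\ol\SO_0$ of type $\nu'$ defines a stratum of $\wt X$ of
dimension $e=\dim H-n(\nu')+a$. By (3.3.1), this stratum meets $\pi\iv(x)$ in
dimension at most $(z(x)-n(\nu'))/2$. On the stratum, the complex
$\IC(\wt X,\ol\SE_1)[\dim\wt X]$ lies in degrees $\le-e$, and in degrees $<-e$ if
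$\SO'\ne\SO_0$. So its compactly supported cohomology on this part of $\pi\iv(x)$
lies in degrees at most
\[
 z(x)-n(\nu')-e=-a-\dim Hx,
\]
and in strictly smaller degrees if $\SO'\ne\SO_0$. The long exact sequences of the
stratification give both assertions.
\end{proof}

\para{5.3.}
The characteristic polynomial of $x\in X$ is $(t-1)^{N_0}p_x(t)^2$, with $p_x$ monic
of degree $a$. As $2$ is invertible, $x\mapsto p_x$ is a morphism $X\to\mathbf A^a$.
Let $X^\circ$ be the open set where the roots of $p_x$ are distinct and different
from $1$.

For $x\in X^\circ$, each root has a generalized eigenspace of dimension two. For any
flag in $\pi\iv(x)$, the space $E$ is the sum of one isotropic line from each of
these planes. Hence $\pi$ is finite over $X^\circ$.

Let $Y\subset X^\circ$ be the dense open set where $x$ is scalar on none of the
planes and has type $\nu$ at the eigenvalue $1$. For $x\in Y$ we must have
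$E=\Ker p_x(x)$, and the flags in $\pi\iv(x)$ correspond to the orderings of the
roots. Thus $\pi_0:\wt Y=\pi\iv(Y)\to Y$ is an $S_a$-covering. Being open in
$\wt X_0$, the variety $\wt Y$ is smooth and connected. The local system $\ol\SE_1$
depends only on $x_E$, so $\ol\SE_1|_{\wt Y}=\pi_0^*\SL$ for a local system $\SL$ of
rank one on $Y$. Therefore $(\pi_0)_*\ol\SE_1=\SL\otimes(\pi_0)_*\Ql$, and the
covering transformations identify its endomorphism algebra with $\Ql[S_a]$.

\begin{stmt}{Proposition 5.4}
We have $\dim X=\dim\wt X$ and
\[
 K\simeq\IC(X,(\pi_0)_*\ol\SE_1)[\dim X].
\]
Hence $\End K=\Ql[S_a]$, and $K=\bigoplus_\mu\rho_\mu\otimes K_\mu$ with pairwise
non-isomorphic simple perverse sheaves $K_\mu$.
\end{stmt}

\begin{proof}
We verify (1.4.1). Over $X^\circ$, the support condition holds because $K$ is the
direct image of an intersection complex under a finite map. Each fibre of
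$x\mapsto p_x$ contains finitely many $H$-orbits. So by Lemma 5.2, the set where
$\SH^iK\ne0$ meets each fibre in dimension at most $-i-a$. Since $X\setminus X^\circ$
maps into a hypersurface of $\mathbf A^a$, this set meets $X\setminus X^\circ$ in
dimension less than $-i$.
\end{proof}

\para{5.5.}
Let $Q\supset P$ be the stabilizer of $E$ and $E^\perp$, with Levi subgroup
$M\supset L$. Thus $M\sa=GL_a\times G_0\sa$. Put $X\uni=X\cap G\sa\uni$ and
$B_\mu=K_\mu[-a]|_{X\uni}$.

\begin{stmt}{Proposition 5.6}
We have $K_\mu\simeq\ind_Q(\SG_\mu\boxtimes A_0)$. Consequently
\begin{equation*}\tag{5.6.1}
 B_\mu\simeq\ind_Q\bigl(\IC(\ol C_\mu,\Ql)[\dim C_\mu]\boxtimes A_0\bigr),
\end{equation*}
and $B_\mu$ is self-dual.
\end{stmt}

\begin{proof}
Write $\pi_P=\pi_Q\circ\pi'$, where $\pi'$ forgets the complete flag in $E$. Pull
$\pi'$ back along the $Q_H$-bundle $H\times Q\sa\to\wt X_Q(M\sa)$. The result is the
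base change of
\[
 q\times\mathrm{id}:\wt{GL}_a\times G_0\sa\to M\sa
\]
along $H\times Q\sa\to M\sa$. On its source, $(\Ql[a]\boxtimes A_0)^\sim$ becomes a
shift of the inverse image of $\Ql\boxtimes A_0$. By proper base change,
$\pi'_*(\Ql[a]\boxtimes A_0)^\sim$ and $(\SG\boxtimes A_0)^\sim$ have the same
inverse image on $H\times Q\sa$. The shifts agree, since both complexes lie
generically in degree $-\dim X$ by (1.3.1). Up to shift, inverse image under a smooth
surjection with connected fibres detects perversity and is fully faithful on perverse
sheaves [BBD, 4.2.4--4.2.5]. So the two complexes are isomorphic, and
$K\simeq\ind_Q(\SG\boxtimes A_0)$.

The action of $S_a$ on $\SG$ now gives a second action on $K$. Over $x\in Y$ there is
only one choice of $E$, and $x|_E$ is regular semisimple. Both actions permute the
orderings of its eigenvalues. They therefore agree on $Y$, and so on $X$ by
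Proposition 5.4. Taking isotypic components gives the first assertion.

An element of $Q\sa$ is unipotent exactly when its image in $M\sa$ is. So (5.6.1)
follows from Theorem 1.5 (ii) by base change.
\end{proof}

For a partition $\mu$ of $a$, let $\SO(\mu)$ be the $H$-orbit of type $\nu+2\mu$,
with the label of our triple if $\nu$ is even.

\begin{stmt}{Lemma 5.7}
The support of $B_\mu$ is the closure of $\SO(\mu)$. On $\SO(\mu)$, the complex $B_\mu$
is a non-zero local system placed in degree $-\dim\SO(\mu)$.
\end{stmt}

\begin{proof}
Put $C=C_\mu\times\SO_0$. By (1.3.1), the irreducible variety $\wt X_Q(\ol C)$ has
dimension
\[
 \dim H-2n(\mu)-n(\nu)=\dim H-n(\nu+2\mu)=\dim\SO(\mu).
\]
For $u\in\SO(\mu)$, the pair $(u,E(\nu))$ lies in $\wt X_Q(C)$, by (2.4.1) and
(4.1.1). Hence $\pi_Q$ maps $\wt X_Q(\ol C)$ onto the closure of $\SO(\mu)$, with
finite fibres over $\SO(\mu)$. The complement of $\wt X_Q(C)$ is $H$-stable and of
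smaller dimension, so its image misses $\SO(\mu)$. By (5.6.1), the stalk of $B_\mu$ at
$u$ is therefore a non-empty finite sum of stalks of a local system of rank one, in
degree $-\dim\SO(\mu)$.
\end{proof}

\section{Generalized Springer correspondence}

\para{6.1.}
Assume $N\ge2$. For a triple as in 5.1 and an $H$-orbit $\SO\subset G\sa\uni$ of type
$\la$, put $d_\SO=(n(\la)-n(\nu))/2$. By Lemma 2.2,
\[
 2d_\SO=(\dim H-\dim\SO)-(\dim L_H-\dim\SO_0)+a=\dim X-a-\dim\SO .
\]
The first expression shows that $d_\SO$ is the number used in [SY, Theorem 5.2]. We
say that $(\SO,\SE)\in\SN_G$ \emph{belongs to} the triple if
$\IC(\ol\SO,\SE)[\dim\SO]$ is a direct summand of $K[-a]|_{X\uni}$.

\begin{stmt}{Theorem 6.2 (Shoji--Yang)}
\begin{enumerate}
\item A pair in $\SN_G$ is cuspidal if and only if its signed partition is reduced.
The set $\ScS_G$ consists of the triples of \textup{5.1} with $(\nu,\s)$ reduced. It is
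thus parametrized by the reduced elements of $\coprod_{a\ge0}\Psi_{N-2a}$.

\item For each triple in $\ScS_G$, the algebra $\SA=\End K$ is $\Ql[S_a]$, and
$K[-a]|_{X\uni}$ is a semisimple perverse sheaf. As a complex with $S_a$-action,
\[
 K[-a]|_{X\uni}\simeq\bigoplus_{|\mu|=a}\rho_\mu\otimes
 \IC(\ol{\SO(\mu)},\SE_\s)[\dim\SO(\mu)] .
\]
In particular,
$K_\mu[-\dim X]|_{X\uni}\simeq\IC(\ol{\SO(\mu)},\SE_\s)[-2d_{\SO(\mu)}]$.

\item Each pair in $\SN_G$ belongs to exactly one triple in $\ScS_G$. The multiplicity
spaces in \textup{(ii)} define a bijection
\[
 \coprod_{\ScS_G}\SA^\wedge\simeq\SN_G,\qquad
 ((\nu,\s),\rho_\mu)\longmapsto(\nu+2\mu,\s),
\]
which preserves the label when $\nu$ is even.

\item The pair $(\SO,\SE)$ belongs to a given triple in $\ScS_G$ if and only if
$\SO\subset X$ and $\SE$ is a direct summand of $R^{2d_\SO}f_!\ol\SE_1|_\SO$. For every
orbit $\SO\subset X\uni$, the natural map
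\[
 R^{2d_\SO}f_!\ol\SE_1|_\SO\longrightarrow\SH^{2d_\SO}(K[-\dim X])|_\SO
\]
is an isomorphism.
\end{enumerate}
\end{stmt}

\para{6.3.}
We first prove (ii) and (iv) for any triple with $(\nu,\s)$ reduced. Let $u$ lie in an
orbit $\SO\subset X\uni$ of type $\la$, and put
\[
 b_\mu(u)=\dim\SH_u^{-\dim\SO}B_\mu,\qquad
 h(u)=\dim H_c^{2d_\SO}(f\iv(u),\ol\SE_1).
\]
By (4.1.1), $f\iv(u)$ is $F(u,\nu)$, or the part of it with the label of the triple if
$\nu$ is even. On it $\ol\SE_1$ coincides with $\wt\SE_\s$. By Lemma 2.6 (i), a
$\s$-path from $\la$ to $\nu$ exists only if $\la=\nu+2\kappa$ for a partition $\kappa$
of $a$. The paths are then the chains of partitions obtained from $\kappa$ by removing
one box at a time, and there are $\dim\rho_\kappa$ of them. So Lemma 5.2 and
Proposition 3.5 give
\begin{equation*}\tag{6.3.1}
 \sum_\mu(\dim\rho_\mu)\,b_\mu(u)\ \le\ h(u)\ \le\
 \begin{cases}
  \dim\rho_\kappa&\text{if }\SO=\SO(\kappa),\\
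  0&\text{if $\SO$ is not of this form.}
 \end{cases}
\end{equation*}
By Lemma 5.7, $b_\kappa(u)\ge1$ when $\SO=\SO(\kappa)$. Hence both inequalities in
(6.3.1) are equalities, and
\begin{equation*}\tag{6.3.2}
 b_\mu(u)=1\ \text{ for }u\in\SO(\mu),\qquad b_\mu(u)=0\ \text{ otherwise.}
\end{equation*}

The surjection of Lemma 5.2 is therefore bijective at $u$. By Proposition 3.5, $A_H(u)$
acts on its source by $\s$. It follows that $R^{2d_\SO}f_!\ol\SE_1|_\SO$ is the sum of
$\dim\rho_\kappa$ copies of $\SE_\s$ if $\SO=\SO(\kappa)$, and is zero otherwise. It
also follows, by Lemma 5.7, that $B_\mu$ restricts to $\SE_\s[\dim\SO(\mu)]$ on
$\SO(\mu)$.

On any other orbit $\SO$, the complex $B_\mu$ lies in degrees $<-\dim\SO$, by Lemma 5.2
and (6.3.2). It is self-dual and supported on the closure of $\SO(\mu)$. So (1.4.1)
gives
\[
 B_\mu\simeq\IC(\ol{\SO(\mu)},\SE_\s)[\dim\SO(\mu)].
\]
With Proposition 5.4, this proves (ii) and (iv) for the triple.

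\para{6.4.}
Now take $(\la,\tau)\in\Psi_N$, and write it as $(\nu+2\mu,\s)$ by Lemma 2.6 (ii). If
$\mu$ is empty, the pair is cuspidal by Proposition 4.5 (i). Otherwise, apply 6.3 to
the triple $(\nu,\s)$, with the label of $(\la,\tau)$ if $\la$ is even. Then $P\ne G$,
and $\tau$ occurs in $H_c^{2d_\SO}(f\iv(u),\ol\SE_1)$. By (4.3.1), the pair is not
cuspidal. This proves the first assertion of (i).

That assertion holds for $G_0$ as well. For $N_0\le1$ it is trivial, since there is no
proper parabolic subgroup and every signed partition is reduced. Proposition 4.5 (ii)
and 4.1 now give the rest of (i). Thus 6.3 applies to all triples in $\ScS_G$, and (ii)
and (iv) hold.

Finally, $\nu$ and $\nu+2\mu$ have the same parities, so the normalization of signs in
2.5 is the same for both. Hence (iii) follows from (ii) and Lemma 2.6 (ii). This proves
the theorem. \qed

\para{Remark 6.5.}
The identification $\SA=\Ql[S_a]$ comes from the covering transformations, and the
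trivial representation corresponds to the orbit of type $(\nu_1+2a,\nu_2,\dots)$. This
is the normalization of [SY, Theorem 8.21]. Our labels agree with those of [SY, 9.3] if
the family $+$ is that of the span of the vectors $e_1,\dots,e_n$ used there. Our $Y$ is
a dense open subset of the variety $Y_{(L,\Sigma)}$ of [SY, 3.1], so it leads to the
same algebra $\SA$ and the same summands $K_\mu$.

Proposition 5.6 establishes the compatibility of $\ind_Q$ with the action of $S_a$,
which was left undecided in [SY, Remark 10.4]. Combined with Theorem 6.2 and the proof
of Lemma 5.7, it also recovers [SY, Proposition 10.6].

\section*{Appendix}

The following example shows why the signs must be checked along the whole path in
Proposition 3.5. Take $N=6$, $a=2$, $\nu=(2)$ and $\s=(-,+,+,\dots)$, and let $u$ have
type $(4,2)$. Then $d=1$, and $F(u,\nu)$ has two pieces of dimension one, indexed by
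\[
 T=((4,2),(4),(2)),\qquad T'=((4,2),(2,2),(2)).
\]
The piece $F_{T'}$ is a projective line with two points removed. If $\wt\SE_\s$ were
constant on it, the centralizer of an element of type $(2,2)$ would have a character
with opposite values on the two sign changes. This is impossible, since they are
conjugate in $O_2$. So only $T$ contributes, in accordance with
$\dim\rho_{(1,1)}=1$. The series consists of $((6),-)$ and $((4,2),-+)$, corresponding to
$\rho_{(2)}$ and $\rho_{(1,1)}$, as in the table for $N=6$ in [SY].

\end{document}
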